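# A Rigorous Study of Low-Temperature Correlations in Quantum Spin Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading thermal correlations of antiferromagnetic Heisenberg ladders of any width and spin, assuming only a gap $\Delta$. The equal-time correlation function equals its ground-state value plus twice the ground-state propagator at imaginary time $1/T$, up to corrections whose sum over all distances is $o(e^{-\Delta/T})$. The static structure factor at $(\pi,\pi)$ therefore rises as $2We^{-\Delta/T}$, where $W>0$ is the spectral weight at the gap. This proves the existence of the peak seen in Monte Carlo simulations. The second-moment correlation length has a peak as well. The results are unconditional wherever the gap has been proved, which includes even ladders with strong rungs and the spin-1 chain.

---

In 1983, Haldane predicted that antiferromagnetic Heisenberg chains of integer spin have an excitation gap [1]. Spin-1/2 ladders with an even number $n_c$ of chains were later found to behave in the same way [2]. The gap of the $S=1$ chain has now been proved [3]. The method has been extended to a two-chain ladder [4], and it has been used to establish the uniqueness of the translation-invariant ground state [5].

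Less is known with certainty at non-zero temperature. Greven, Birgeneau, and Wiese found numerically that the static structure factor $C_{\pi,\pi}$ of even ladders is largest at a non-zero temperature [6]. Kim *et al.* saw the same effect in the $S=1$ and $S=2$ chains [7]. For free bosonic magnons it would follow from the Bose factor $\coth(\Delta/2T)$, and magnon occupation factors underlie the existing low-temperature theories [8,9]. These theories take the magnons as given and do not bound their remainders. Moreover, a magnon also disturbs the singlet background, at the same exponential order, and either effect can win. For decoupled spin-1/2 dimers, $C_{\pi,\pi}=\frac32(1+e^{-\Delta/T})/(1+3e^{-\Delta/T})$ has no peak. To our knowledge, the peak has not been proved for any Heisenberg ladder or chain.

In this Letter we prove that it occurs whenever the coupled system has a gap, and we determine the exact amplitude of the initial rise. We assume neither weak coupling, nor integrability, nor the existence of a magnon band.

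We consider $n_c\ge1$ chains of spin $S$, with

$$H=J_\parallel\sum_{r,a}\mathbf S_{r,a}\cdot\mathbf S_{r+1,a}+J_\perp\sum_{r,\,a<n_c}\mathbf S_{r,a}\cdot\mathbf S_{r,a+1},\qquad J_\parallel,J_\perp>0. \tag{1}$$

The $L$ rungs form a ring, with $L$ even. The ground state $|0\rangle$ is a unique singlet [10]. We denote its energy by $\mathcal E_L$ and the gap above it by $\Delta_L$. Our only hypothesis is

$$\Delta:=\liminf_{L\to\infty}\Delta_L>0. \tag{2}$$

This is a theorem for even $n_c$ and small $J_\parallel/J_\perp$ [11], for the spin-1/2 two-chain ladder at $J_\perp=4J_\parallel$ [4], and for the $S=1$ chain [3]. For isotropic spin-1/2 ladders we rely on it as a hypothesis. The measured values there are $\Delta/J_\parallel=0.502(5)$, $0.160(5)$, and $0.055(6)$ for $n_c=2$, 4, and 6 [6].

Let $m_r=(3/n_c)^{1/2}\sum_a(-1)^{r+a}S^1_{r,a}$ and $\beta=1/T$. We study the $L\to\infty$ limits of

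$$C(r,T)=\langle m_0m_r\rangle_\beta,\qquad G(r,\tau)=\langle0|m_r\,e^{-\tau(H-\mathcal E_L)}m_0|0\rangle .$$

By isotropy, $C_{\pi,\pi}=\sum_rC(r,T)$ is the structure factor per site. The second-moment correlation length is defined by $\xi_2^2=\sum_rr^2C(r,T)/2C_{\pi,\pi}$.

**Theorem.** *Assume Eq. (2). Then for every $p\ge0$, as $T\to0$,*

$$\sum_r(1+|r|)^p\,\big|C(r,T)-C(r,0)-2G(r,1/T)\big|=o(e^{-\Delta/T}). \tag{3}$$

*Furthermore $G\ge0$, and as $\tau\to\infty$,*

$$e^{\Delta\tau}\sum_rG(r,\tau)\to W>0,\qquad e^{\Delta\tau}G(r,\tau)\to0\quad\text{for each }r. \tag{4}$$

Here $W$ is the weight of the delta function at energy $\Delta$ in the ground-state dynamic structure factor at $(\pi,\pi)$. Equations (3) and (4) give

$$C_{\pi,\pi}(T)=C_{\pi,\pi}(0)+[2W+o(1)]\,e^{-\Delta/T},\qquad e^{\Delta/T}[\xi_2(T)-\xi_2(0)]\to+\infty. \tag{5}$$

The second relation holds because Eq. (4) implies $e^{\Delta\tau}\sum_rr^2G(r,\tau)\to\infty$. Both quantities are continuous for $0\le\beta<\infty$ [12]. At $\beta=0$ they equal $S(S+1)$ and $0$, while $C_{\pi,\pi}(T=0)\ge S(S+1)$ by Marshall's sign rule. *Hence both attain their maximum at a finite, non-zero temperature.*

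The proof has three parts. We first control finite-size effects. We then show that each low-lying state contains one localized excitation, which bounds the error in Eq. (3) by the density of such excitations. Finally, we use positivity to show that this density is $o(e^{-\Delta/T})$ and that $W>0$.

We rotate one sublattice by $\pi$ about the 3-axis. In the $S^3$ basis, $|0\rangle$, $m_r$, and $e^{-\tau H}$ then have non-negative entries, so that $G\ge0$. The translation $\Theta$ by one rung commutes with $H$ and fixes $|0\rangle$. We write $A_x=\Theta^xA\Theta^{-x}$ and $\omega(A)=\langle0|A|0\rangle$, and we call total $S^3$ the charge. An operator has radius $R\ge1$ if it is supported within $R$ rungs of rung 0. The positive constants $c$ and $K$ are independent of $L$ and $\beta$ and may change from line to line. The symbol $O(R^{-\infty})$ denotes decay faster than any power. We take $L$ so large that $\Delta_L\ge0.95\Delta$.

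Three standard facts are used. In them, $N$ is the number of sites in the support of $A$.

- **(i)** For smooth, compactly supported $f$, let $A^f$ have matrix elements $f(E_m-E_n)\langle m|A|n\rangle$ between energy eigenstates. Restricting $H$ to a region that contains the $d$-neighborhood of the support of $A$ changes $A^f$ by $N\|A\|\,O(d^{-\infty})$. This follows from the Lieb–Robinson bound [13].
- **(ii)** If the supports of $A$ and $B$ are a distance $d$ apart, then $|\omega(AB)-\omega(A)\omega(B)|\le KN\|A\|\|B\|e^{-cd}$ [13].
- **(iii)** If the reduced density matrices of two vectors $y,y'$ outside a region differ by $\delta$ in trace norm, then $\|y-Uy'\|^2\le\delta$ for some unitary $U$ inside the region [14].

We begin with the dependence on $L$, using the spatial transfer operator of Refs. [3,5]. If the sublattice is rotated about the 2-axis instead, each bond becomes $-J\sum_\alpha V_i^\alpha V_j^\alpha$ with real matrices $V=(S^1,iS^2,S^3)$. Expand $e^{-\beta H}$ in powers of $J_\parallel$. Each term assigns to every pair of adjacent rungs a history, that is, a finite list of times, legs, and components $\alpha$. The trace over one rung is real, depends only on the union of its two histories, and grows at most exponentially with their length. It is therefore the kernel of a self-adjoint Hilbert–Schmidt operator $\mathcal T$, and

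$$Z_L(\beta)=\mathrm{Tr}\,\mathcal T^L=\sum_i\lambda_i^L,\qquad|\lambda_0|\ge|\lambda_1|\ge\dots$$

Thus $Z_L^{1/L}$ is non-increasing in even $L$, and $\mathcal E_L/L$ is non-decreasing. We add a constant to the energy density so that $\mathcal E_L/L\to0$. We claim that

$$-Ke^{-cL}\le\mathcal E_L\le0. \tag{6}$$

Take two copies of the ring, with total Hamiltonian $\mathbf H$ normalized to annihilate $\Psi=|0\rangle\otimes|0\rangle$. Let $D_a$ be the local perturbation that crosses the two copies at bond $a$. Then $\mathbf H+D_a$ describes one ring of length $2L$, with lowest energy $\epsilon=\mathcal E_{2L}-2\mathcal E_L\in[0,K]$. For a second bond $b$ opposite to $a$, we have $\mathbf H+D_a+D_b=\mathcal P\mathbf H\mathcal P$, where $\mathcal P$ swaps the copies between $a$ and $b$.

The unitary $e^{-it(\mathbf H+D_a)}e^{it\mathbf H}$ is the time-ordered exponential of the evolved $D_a$. For $|t|\le cL$, the Lieb–Robinson bound and (ii) therefore give

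$$\langle\Psi|e^{-it\mathcal P\mathbf H\mathcal P}|\Psi\rangle=\langle\Psi|e^{-it(\mathbf H+D_a)}|\Psi\rangle^2+O(e^{-cL}).$$

The left side has weight $w=(\mathrm{Tr}\rho^2)^2$ at frequency zero, where $\rho$ is the state of half the ring. The area law [15], applied to the folded ring, gives $w\ge c$. The right side has some weight $w'$ at frequency $2\epsilon$. All other frequencies on either side are at least $0.95\Delta$. Convolving in $t$ with a Gaussian of variance $L$ yields $w=w'e^{-2L\epsilon^2}e^{-2i\epsilon t}+O(e^{-cL})$ for $0\le t\le1$. Hence $\epsilon=O(e^{-cL})$, and summing over successive doublings proves Eq. (6).

Now let $\ell$ be the least even integer above $\gamma\beta$. We choose $\gamma$ so small that, for large $\beta$, a ring of $\ell$ rungs has at most $e^{\beta\Delta/2}$ states. Equations (2) and (6) then give $Z_\ell\le1+e^{-c\beta}$, while $|\lambda_0|=\lim Z_L^{1/L}\ge1$. For even $L\ge\ell$ it follows that

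$$Z_L\le\exp(Le^{-c\beta}),\qquad\sum_{i\ge1}(\lambda_i/\lambda_0)^L\le e^{-cL}. \tag{7}$$

From here on we subtract $\mathcal E_L$ from $H$, so that its eigenvalues are $0=E_0<E_1\le\dots$. By Eq. (7), $\sum_{n\ge1}e^{-\beta E_n}\le1$ at $\beta=K\ln L$. Consequently,

$$\sum_{E_n\ge E}e^{-\beta E_n}\le L^Ke^{-\beta E}\qquad(0<E\le2\Delta,\ \ \beta\ge K\ln L). \tag{8}$$

Consider an observable $e^{\tau H}Ae^{-\tau H}A'$, with $0\le\tau\le\beta$ and with $A,A'$ of unit norm supported on a block of $r$ rungs. It replaces $\mathcal T^r$ by an operator $\mathcal O$. Gluing the block to its conjugate mirror image and using Hölder's inequality gives $\mathrm{Tr}\,\mathcal O\mathcal O^\dagger\le Z_{2r}$. After enlarging the block to an even length $r\ge\ell$, we thus have $\|\mathcal O\|\le2|\lambda_0|^r$. On the free arcs, Eq. (7) lets us replace powers of $\mathcal T/\lambda_0$ by the leading eigenprojection. This has three consequences.

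- **(a)** If $d\ge K\beta$ rungs are left free, the thermal expectation is within $Ke^{-cd}$ of its $L\to\infty$ limit. Two observables separated on both sides by such arcs factorize with the same error.
- **(b)** For $d\ge L/10$ and $\tau\le\sqrt L$, the same statements hold in the ground state. To see this, take $\beta$ to be a small multiple of $L$, use Eq. (8), and compare $L$ with each even $L'\in[L,2L]$.
- **(c)** For $\tau\le\sqrt L$ and $K\le\beta\le\sqrt L$, the functions $C(r,T)$, $C(r,0)$, and $G(r,\tau)$ on the ring differ from their limits by $O(e^{-cL})$, even after summation over $r$ with a polynomial weight. For $|r|\ge L/4$ this uses factorization and $\langle m_r\rangle=0$.

We next determine the structure of the low-lying states. Haegeman *et al.* showed that an isolated band is created by local operators if its spectral weight is non-zero [16]. Here we assume neither isolation nor weight.

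Let $h$ be the energy density at rung 0. Set $\eta=h^{f_0}$, where $f_0$ is real and even, $f_0(0)=1$, and $f_0(E)=0$ for $|E|\ge0.1\Delta$. Then $\eta$ is Hermitian, $\eta|0\rangle=0$, and $\sum_x\eta_x=H$. We claim that for each $\varepsilon\in(0,\frac12]$ and each unit vector $\varphi$ with energies at most $1.2\Delta$,

$$\|\eta\varphi-U|0\rangle\|=O(L^{-\infty})\quad\text{for some }U\text{ of radius }L^\varepsilon\text{ with }\|U\|\le K. \tag{9}$$

The vector $y=\eta\varphi$ has energies in $[0.95\Delta,1.3\Delta]$. Let $B$ have unit norm and be supported outside radius $L^\varepsilon$. Choose $f_1=1$ for $|E|\le0.4\Delta$ and $f_1=0$ for $|E|\ge0.5\Delta$, and put $B'=B^{f_1}-\omega(B)$. Then $B'|0\rangle=0$ and

$$\langle y|B'|y\rangle=\langle y|B|y\rangle-\omega(B)\|y\|^2 .$$

By (i), up to $O(L^{-\infty})$ we may replace $\eta$ and $B'$ by operators $Q$ and $Q'$ whose supports are $L^\varepsilon/4$ apart. Take $\beta=M\ln L$ with $M$ large. By Eq. (8), both $\langle Q^\dagger Q\rangle_\beta$ and $\langle Q'^\dagger Q'\rangle_\beta$ are at most $L^Ke^{-0.95\beta\Delta}+O(L^{-\infty})$. Since $|\varphi\rangle\langle\varphi|\le e^{1.2\beta\Delta}e^{-\beta H}$, factorization (a) gives

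$$\|Q'Q\varphi\|^2\le2e^{1.2\beta\Delta}\langle Q^\dagger Q\,Q'^\dagger Q'\rangle_\beta\le L^{K-0.7M\Delta}+O(L^{-\infty}).$$

As $M$ is arbitrary, $y$ and $\|y\|\,|0\rangle$ have the same reduced state outside radius $L^\varepsilon$, up to $O(L^{-\infty})$. Fact (iii) now proves Eq. (9).

The radius $L^\varepsilon$ must be reduced to a constant. For an operator, define $\|A\|_p=\inf\sum_jR_j^p\|A^{(j)}\|$, where the infimum is over decompositions $A=\sum_jA^{(j)}$ into pieces of radius $R_j$. This norm is submultiplicative. For a vector, define $|y|_p=\inf\{\|A\|_p:A|0\rangle=y\}$, so that $\|y\|\le|y|_p\le L^p\|y\|$. If $A$ has radius $R$, then

$$\big|A|0\rangle\big|_p\le(2R)^p\,\big\|A|0\rangle\big\|+O(R^{-\infty})\|A\|. \tag{10}$$

Indeed, (ii) and (iii) give an operator $U$ of radius $2R$ and norm $\|A|0\rangle\|$ with $\|(A-U)|0\rangle\|\le Ke^{-cR}\|A\|$. We repeat this step with $A-U$, doubling the radius until it covers the ring, and sum the resulting series.

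Let $\mathcal B_ky=L^{-1/2}\sum_xe^{-ikx}\Theta^xy$. If $|n\rangle$ is a normalized excited state with $\Theta|n\rangle=e^{ik}|n\rangle$, then $\sqrt L\langle n|y\rangle=\langle n|\mathcal B_ky\rangle$. Applying (ii) to the norm of $\mathcal B_k[A-\omega(A)]|0\rangle$ gives

$$\sqrt L\,|\langle n|y\rangle|\le K|y|_1 . \tag{11}$$

Choose $f_2$ supported in $[0.8\Delta,1.2\Delta]$, with $f_2(E)=1/E$ on $[0.9\Delta,1.1\Delta]$. Define $\mathcal Ly=\sqrt L\,\eta f_2(H)\mathcal B_ky$. The central estimate is that $\mathcal L$ improves locality:

$$|\mathcal Ly|_p\le K_p|y|_2\qquad(p\ge2). \tag{12}$$

It suffices to show $|\mathcal LA|0\rangle|_p\le K_pR^2$ for $\|A\|=1$ and large integer radius $R$. Put $\varepsilon=1/p$. If $R\ge L/20$, the claim follows directly from Eq. (9), because $\|\sqrt L\,\mathcal B_kA|0\rangle\|\le L$.

If $R<L/20$, write $\mathcal LA|0\rangle=\sum_xe^{-ikx}\eta A_x^{f_2}|0\rangle$. For $|x|>3R$ we may replace the product by the commutator $[\eta,A_x^{f_2}]$, whose $p$-norm is $O(|x|^{-\infty})$ by (i). The sum over $|x|\le3R$ differs by $O(R^{-\infty})$ in $p$-norm from an operator $D$ of radius $5R$, which is built from the dynamics of that segment alone. By Eq. (6), the constant subtracted from $h$ is negligible, so the same $D$ also represents this sum on a ring of length $20R$.

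On that smaller ring, Eq. (9) supplies $U$ of radius $(20R)^\varepsilon$, with $\|U\|\le KR$ and $\|(D-U)|0\rangle\|=O(R^{-\infty})$. The square of this norm is a local ground-state expectation value. By (b), the bound therefore also holds on the original ring. Equation (10) turns it into $|(D-U)|0\rangle|_p=O(R^{-\infty})$. Since $\|U\|_p\le KR^2$, Eq. (12) follows.

Now let $|n\rangle$ be a joint eigenvector of $H$ and $\Theta$ with $0<E_n\le1.1\Delta$, and set $v=\sqrt L\,\eta|n\rangle/E_n$. Since $\sum_x\eta_x=H$, we have $\mathcal B_kv=|n\rangle$ and $\mathcal Lv=v$. Hence $|v|_4\le K|v|_2$. We close this estimate in the manner of Lasota and Yorke [17]. Split a nearly optimal representation of $v$ at radius $R$, and apply Eq. (10) to the inner part:

$$|v|_2\le4R^2\|v\|+KR^{-2}|v|_4\le4R^2\|v\|+K'R^{-2}|v|_2 .$$

A large fixed $R$ gives $|v|_2\le K\|v\|$. On the other hand, Eq. (11) gives $\|v\|^2=\sqrt L\langle n|\eta v\rangle/E_n\le K|v|_2$. Thus $|v|_2\le K$, and Eq. (12) bounds all higher norms. For each $p$ we have shown that

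$$|n\rangle=\mathcal B_kA|0\rangle,\qquad\omega(A)=0,\qquad\|A\|_p\le K_p, \tag{13}$$

uniformly in $n$ and $L$.

We insert Eq. (13) into $\langle n|m_0m_r|n\rangle$ and expand $\omega(A_x^\dagger m_0m_rA_{x'})$ in cumulants. All one-point functions vanish, and the three pairings give

$$\langle n|m_0m_r|n\rangle=\omega(m_0m_r)+2\,\mathrm{Re}\,\langle0|m_r|n\rangle\langle n|m_0|0\rangle+\kappa_n(r)/L. \tag{14}$$

Here $\kappa_n(r)$ is the fourth cumulant, summed over $x$ and $x'$ with phase factors. Consider pieces of $A$ of radius at most $R$, and let $d=\max(|r|,|x|,|x'|)$. The four positions split into two groups at least $d/3$ apart. By (ii), the cumulant decays exponentially in $d$ once $d>KR$. Therefore $\sum_r(1+|r|)^p|\kappa_n(r)|\le K\|A\|_{p+3}^2\le K_p$.

We now take the thermal average of Eq. (14) on the smallest even ring with $L\ge\beta^2$. The middle term sums to $2G(r,\beta)$. By Eq. (8), the states above $1.1\Delta$ and the normalization of the Gibbs state contribute $o(e^{-\beta\Delta})$. By (c), so do the finite-size corrections. The left side of Eq. (3) is thus at most

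$$\frac{K_p}{L}\sum_{0<E_n\le1.1\Delta}e^{-\beta E_n}+o(e^{-\beta\Delta}). \tag{15}$$

Equation (13) also gives $\sqrt L\langle n|A|0\rangle=1$. By Eq. (11), the pieces of $A$ beyond a large fixed radius contribute less than $1/2$ to this. Hence there is a fixed block $X$ of rungs such that, for each of these states,

$$\sqrt L\,|\langle n|e|0\rangle|\ge c\quad\text{for some matrix unit }e=|a\rangle\langle a'|\text{ on }X. \tag{16}$$

Let $g(A,\tau)=\sum_{n\ge1}e^{-\tau E_n}|\langle n|A|0\rangle|^2$. The first term of Eq. (15) is at most $K\sum_eg(e,\beta)$. By (b), Eq. (3) will follow once we show that, in the infinite system,

$$g(A,\tau)=o(e^{-\Delta\tau})\qquad\text{for every local }A. \tag{17}$$

We first reduce this to operators of charge one. For $A$ supported on any block $X$, we claim that

$$g(A,\tau)\le K_A\sum_{e\text{ of charge }1}g(e,\tau), \tag{18}$$

where $e$ runs over matrix units on $X$ and $K_A$ is independent of $\tau$ and $L$. The proof uses the half-plane form of the Lee–Yang property of Heisenberg magnets [18], together with the idea behind Newman's covariance inequality [19].

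Represent each spin by $2S$ spins 1/2, and let $\Pi$ project onto their symmetric states. To an operator $B$ we attach the polynomial $\sum\langle\sigma|B|\sigma'\rangle z^\sigma w^{1-\sigma'}$, where $\sigma$ and $\sigma'$ are strings of zeros and ones. A polynomial is called stable if it does not vanish when all variables have positive imaginary part. The property of being stable or zero is preserved by products, by limits, and by the operation $(\partial_z+\partial_w)|_{z=w=0}$ [20]. This last operation is the contraction of a matrix index.

The identity has polynomial $z+w$. The two-spin polynomial

$$\alpha_1(z_1z_2+w_1w_2)+\alpha_2(z_1w_2+z_2w_1)+\alpha_3(z_1w_1+z_2w_2)$$

is stable if the $\alpha_i\ge0$ obey the triangle inequalities, since this quadratic form then has exactly one positive eigenvalue [21]. A bond factor of $e^{-\tau H}$ has $\alpha\propto(1,1+s,s)$ with $s\ge0$. The symmetrizer of two spins has $\alpha\propto(2,1,1)$, and $\Pi$ is a limit of products of such symmetrizers. By Trotter's formula, $e^{-\tau H}\Pi$ and its limit $|0\rangle\langle0|$ therefore have stable polynomials. Contracting these two operators outside $X$, we find that the non-negative weights

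$$\mu(a,a',b,b')=\langle0|\,e_{a'a}\,e^{-\tau H}\Pi\,e_{bb'}\,|0\rangle,\qquad e_{bb'}=|b\rangle\langle b'|,$$

have a stable generating polynomial in the binary variables $(a,1-a')$ and $(1-b,b')$. Once normalized, such a measure is negatively associated [20]: increasing functions of disjoint groups of variables have non-positive covariance.

We may assume that $A$ is real, with $\omega(A)=0$ and $\|A\|\le1$. Charge conservation gives $q:=|a|-|a'|=|b|-|b'|$. The functions $2q\pm A_{aa'}$ are increasing in the first group of variables, and $-2q\pm A_{bb'}$ are increasing in the second. Adding the two resulting inequalities gives

$$\mathrm{Cov}(A_{aa'},A_{bb'})\le4\langle q^2\rangle_\mu .$$

Let $F=\Pi\sum_{a,a'}e_{aa'}\Pi$ on $X$, with components $F_q$ of charge $q$. The total weight of $\mu$ is $\mathcal N=\omega(F)^2+g(F,\tau)\le\|F\|^2$, and $\omega(F)\ge1$. The Cauchy–Schwarz inequality gives

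$$\mathcal N^2\,\mathrm{Cov}(A_{aa'},A_{bb'})=\mathcal Ng(A,\tau)-\langle0|Fe^{-\tau H}A|0\rangle^2\ge\omega(F)^2g(A,\tau).$$

Hence $g(A,\tau)\le4\|F\|^2\sum_{q\ne0}q^2g(F_q,\tau)$. Spin reversal maps $F_q$ to $F_{-q}$. For $q\ge2$, commuting $q-1$ times with the total lowering operator turns $F_q$ into an operator of charge one on $X$, without decreasing $g$. This proves Eq. (18).

Taking $X$ to be the whole ring and letting $\tau\to\infty$ shows that the energy $\Delta_L$ is attained in the charge-one sector. By the Perron–Frobenius theorem, it is attained there by a positive, translation-invariant unit vector $\psi$.

The last ingredient is that spins can move along every bond. Let $u=\frac12J(S_i^+S_j^-+S_i^-S_j^+)$ be the hopping term of one bond. Then $e^{-t(H+u)}$ still has non-negative entries. The $m$-fold commutator of $H$ with $u$ has norm at most $K^mm!$ and grows linearly in radius [12]. For small $t$, uniformly in $L$, we therefore have

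$$\Gamma_t:=e^{tH}e^{-t(H+u)}=1-tu+O(t^2)\quad\text{in the norm }\|\cdot\|_1 .$$

Along a sequence $L\to\infty$, we consider two kinds of functional:

- $\nu(B)=\sqrt L\langle\psi|B|0\rangle$;
- $\nu(B)=\langle y'|B|y\rangle$, where $y,y'$ are bounded non-negative vectors of charge one in which the expectation of $H-\Delta_L$ tends to zero.

Both obey $|\nu(B)|\le K\|B\|_1$, the first by Eq. (11). Let $B$ be a fixed local operator with non-negative entries. Inserting $e^{-t(H+u)}=e^{-tH}\Gamma_t=\Gamma_t^\dagger e^{-tH}$ to its left or right shows that $\nu(\Gamma_tB)$ and $\nu(B\Gamma_t^\dagger)$ are at least $-o(1)$. Hence $\nu(uB)$ and $\nu(Bu)$ are at most $\nu(B)/t+K_Bt+o(1)$, and so

$$\nu(B)\to0\quad\Longrightarrow\quad\nu(uB)\to0\ \text{ and }\ \nu(Bu)\to0. \tag{19}$$

Hopping connects any two configurations of equal charge on a block. Thus every neutral matrix unit is bounded entrywise by a multiple of a product of hopping terms. The same is true for charge one, if one factor $S_i^+$ at a fixed site of rung 0 is included.

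Apply this to the first functional, on rings with $\Delta_L\le1.1\Delta$. If $\nu(S_i^+)$ tended to zero along a subsequence, so would $\nu(e)$ for every matrix unit on $X$. That contradicts Eq. (16). Hence $\sqrt L\langle\psi|m_0|0\rangle\ge c$, and on these rings

$$c\,e^{-\Delta_L\tau}\le\sum_rG(r,\tau)\le Ke^{-\Delta_L\tau}.$$

The upper bound holds on all rings, by (ii). Since the sum converges as $L\to\infty$, it follows that $\Delta_L\to\Delta$. In the limit, $e^{\Delta\tau}\sum_rG(r,\tau)$ is non-increasing and bounded below by $c$. This proves $W>0$.

It remains to prove Eq. (17) for a matrix unit $A$ of charge one, that is, to exclude a flat band. Define

$$\zeta(x)=\lim_{\tau\to\infty}\lim_{L\to\infty}e^{\Delta\tau}\langle0|A^\dagger e^{-\tau H}A_x|0\rangle\ge0.$$

The outer limit exists because $e^{\Delta\tau}g(A\pm A_x,\tau)$ is non-increasing. Also $\sum_x\zeta(x)\le\sup_L\|\mathcal B_0A|0\rangle\|^2<\infty$.

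Fix $x$ and put $\varphi=e^{-\tau(H-\Delta_L)}(A-A_x)|0\rangle$. Let $\tau\to\infty$, with $L$ growing sufficiently fast. Then

$$\langle0|A^\dagger|\varphi\rangle\,\langle0|A_x^\dagger|\varphi\rangle\to-[\zeta(0)-\zeta(x)]^2. \tag{20}$$

Split $\varphi=\varphi_+-\varphi_-$ into its positive and negative parts in the $S^3$ basis. Their supports are disjoint, so

$$\langle\varphi_+|H-\Delta_L|\varphi_+\rangle+\langle\varphi_-|H-\Delta_L|\varphi_-\rangle-2\langle\varphi_+|H|\varphi_-\rangle=\langle\varphi|H-\Delta_L|\varphi\rangle\le K/\tau .$$

All three terms on the left are non-negative. Thus $\nu(B)=\langle\varphi_+|B|\varphi_-\rangle$ is a functional of the second kind, and $\nu(1)=0$. By Eq. (19) and charge conservation, $\nu(B)\to0$ for every local $B$. By (i), this extends to products of filtered local operators.

Choose a real $f_3$ supported in $[0.5\Delta,1.5\Delta]$ and equal to 1 on $[0.9\Delta,1.1\Delta]$. The components of $\varphi_\pm$ above $1.1\Delta$ tend to zero. The operator $(A^{f_3})^\dagger$ lowers the remaining components below the gap, and hence onto $|0\rangle$. Therefore

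$$\langle\varphi_+|A|0\rangle\langle0|A_x^\dagger|\varphi_-\rangle=\nu\big(A^{f_3}(A_x^{f_3})^\dagger\big)+o(1)\to0,$$

and the same holds with $A$ and $A_x$ exchanged. These are the only two terms that enter the left side of Eq. (20) with a negative sign. Its limit is thus non-negative, which forces $\zeta(x)=\zeta(0)$ for all $x$. Since $\zeta$ is summable, $\zeta(0)=0$.

Together with Eq. (18), this proves Eq. (17), and hence Eq. (3). The second part of Eq. (4) follows from $G(r,\tau)\le g(m_0,\tau)$. The theorem is proved.

In summary, a gap alone fixes the leading thermal correction to the correlations of a Heisenberg ladder. First, that correction is $2G(r,1/T)$, with an error that is negligible in every spatial moment. Second, the structure factor has a peak, and its initial rise is $2We^{-\Delta/T}$. This relates the diffuse scattering at low temperature to the ground-state inelastic intensity, with no adjustable parameter. Third, the second-moment correlation length also has a peak. The monotonic formula proposed in Ref. [6] for the exponential decay length therefore cannot be carried over to $\xi_2$. We have not proved the gap of the isotropic ladders, determined the temperature dependence of the exponential decay length, or located the maximum. The simulations place the maximum below the gap [6,7], and deriving its position would require control at temperatures comparable to $\Delta$.
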